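# Beating 3 for Submodular Matroid Intersection in Multi-Pass Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximizing a monotone submodular function under two matroid constraints is a basic selection problem, which includes submodular bipartite matching. Offline, local search gives a $(2+\varepsilon)$-approximation. In the multi-pass semi-streaming model, the best known factor has been $3+\varepsilon$ since the work of Chakrabarti and Kale (2014), even for bipartite matchings. This only matches the classical greedy algorithm.

We show that 3 is not the limit. For two arbitrary matroids, we give a polynomial-time $(2.754+\varepsilon)$-approximation that makes $\mathrm{poly}(1/\varepsilon)$ passes and stores $\mathrm{poly}(1/\varepsilon)\cdot N$ elements, where $N$ is the maximum size of a feasible set.

## 1 Introduction

Many assignment and summarization tasks have an objective with diminishing returns, constraints on two sides, and too many candidates to keep in memory. They can be modeled as maximizing a monotone submodular function over the common independent sets of two matroids whose elements arrive in a stream. A *semi-streaming* algorithm reads the stream a small number of times, and its memory is nearly linear in the size of a solution.

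Two special cases are well understood. For one matroid, constantly many passes give an $(\frac{e}{e-1}+\varepsilon)$-approximation [FLNSZ22], and this factor is optimal [MV19]. For two matroids and a linear objective, constantly many passes give a $(1+\varepsilon)$-approximation [HK26].

For the general problem, the streaming and offline guarantees are far apart.

**Theorem 1.1** ([CK15, HTW20]). *There is a $(3+\varepsilon)$-approximation that makes $O(1/\varepsilon)$ passes and stores $O(N)$ elements. Its first pass gives an $8$-approximation.*

**Theorem 1.2** ([LSV10]). *For every fixed $\varepsilon>0$ there is an offline polynomial-time $(2+\varepsilon)$-approximation.*

Huang, Thiery and Ward [HTW20] ask whether constantly many passes can nearly recover the offline guarantees. For two matroids it has been open, to our knowledge, whether they can achieve *any* factor below the greedy bound of 3 [FNW78].

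The offline algorithm beats 3 by exchanging elements along long alternating paths. The value of such a path is not the sum of the values of its elements. A streaming algorithm cannot even evaluate two elements together unless it has already decided to store one of them.

### 1.1 Our contributions

We show that the factor 3 can be beaten.

**Theorem 1.3** (informal version of Theorem 3.6). *For every $\varepsilon>0$ there is a randomized algorithm for monotone submodular maximization under two matroid constraints that*

- *makes $\mathrm{poly}(1/\varepsilon)$ passes, each in an arbitrary order,*
- *stores $\mathrm{poly}(1/\varepsilon)\cdot N$ elements and runs in polynomial time,*
- *with high probability achieves the factor $2+\left(\frac12+\frac1e\right)^2+\varepsilon<2.754+\varepsilon$.*

**Our techniques.** Let $S$ be the current solution, $S^*$ an optimal one, and $g=f(\cdot\mid S)$. If no single exchange improves $S$, then $g(S^*)\le 2f(S)$, which gives the factor 3. We lower this 2 to $1.754$.

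We use the stream only to build a sparse fractional solution $x$ whose marginal values certify an upper bound on $g(S^*)$. For this we optimize a variant of the non-oblivious potential of [FW14, ZDCHY22].

We then search for alternating paths inside the support of $x$. Each element of the support becomes an arc between the two elements of the solution that it would displace. Every node picks one outgoing arc, independently and according to $x$. Because the choices are independent, the sample is worth at least as much as an independent rounding of $x$. Because every arc has a successor, the sample can be charged along paths. Our main lemma shows that either samples often contain an improving path or cycle, or the certified bound is at most about $1.754f(S)$.

In general matroids, improving paths need not be applicable together. As in [MST25], we handle one path at a time and rebuild the exchange graph against the same reference sets. An exchange theorem of Csáji, Király and Yokoi [CKY22] lets us do this without creating valuable loops, which would weaken the bound.

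**Paper organization.** Section 2 collects notation and standard facts. Section 3 gives the algorithm and its analysis, and Section 4 discusses limitations.

### 1.2 Additional related work

In one pass, a factor of about $5.83$ was obtained for matchings in [LW21] and for two matroids in [GJS21]. For matchings, [HMY26] improved this to $4.525$ and proved a lower bound of 3. A subsequent preprint [SM26] places the one-pass threshold between $3.869$ and $3.916$. Random-order streams are studied in [BFLS26]. Further multi-pass algorithms for linear objectives appear in [Qua24, DG26].

## 2 Preliminaries

We write $X+u$ and $X-u$ for adding and removing an element, $w(X)=\sum_{u\in X}w(u)$, and $\mathbf 1_X$ for the vector of multiplicities of a set or multiset $X$. Throughout, $\varepsilon$ is small and $1/\varepsilon$ is an integer. Constants hidden by $O(\cdot)$ are absolute.

**Submodular functions.** Let $g(X\mid Y)=g(X\cup Y)-g(Y)$. A set function $g$ is *monotone* if $g(u\mid Y)\ge0$ always. It is *submodular* if $g(u\mid Y)\ge g(u\mid Z)$ whenever $Y\subseteq Z$ and $u\notin Z$.

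For a nonnegative vector $y$, let $R(y)$ contain each $u$ independently with probability $1-e^{-y_u}$. The *extension* of $g$ is $G(y)=\mathbb E[g(R(y))]$. The following properties are standard (compare [CCPV11]).

**Fact 2.1.** *Let $g$ be monotone and submodular, with $g(\emptyset)=0$.*

*(a) We have $\partial_uG(y)=\mathbb E[g(u\mid R(y))]$, which is nonnegative and nonincreasing in $y$. Hence $G$ is subadditive and concave along nonnegative directions, and $G(y)\le\sum_u y_u\,g(u)$.*

*(b) For every set $X$ we have $g(X)\le G(y)+\sum_{u\in X}\partial_uG(y)$.*

*(c) Partition the ground set into groups of $y$-mass at most 1. Let $B$ pick at most one element from each group, independently across groups, taking $u$ with probability $y_u$. Then $\mathbb E[g(B)]\ge G(y)$.*

*Proof.* Part (a) follows by differentiation. For (b), take expectations in $g(X)\le g(R)+\sum_{u\in X}g(u\mid R)$. For (c), change the sampling rule one group at a time. Given the set $Z$ chosen in the other groups, the new rule adds exactly $\sum_u y_u\,g(u\mid Z)$ in expectation, and the old rule adds at most this much. ∎

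**Matroids.** Let $M_1,M_2$ be matroids on a set $V$ of size $n$. Let $\mathcal I$ be the family of common independent sets, and $N$ their maximum size. We use classical results of Edmonds, Frank and Nash-Williams.

**Theorem 2.2** ([Sch03], Chapters 41 and 42).

*(a) The intersection of the independence polytopes of $M_1$ and $M_2$ is the convex hull of $\{\mathbf 1_I:I\in\mathcal I\}$.*

*(b) If $I$ is a common base of maximum $w$-weight, then $w=w_1+w_2$ for some $w_1,w_2$ such that $I$ is a base of maximum $w_i$-weight in $M_i$ for $i=1,2$.*

*(c) The unions of $j$ independent sets of a matroid $M$ form a matroid $M^j$. A set $X$ is independent in $M^j$ if and only if $|Y|\le j\cdot\mathrm{rank}_M(Y)$ for all $Y\subseteq X$.*

*Maximum-weight sets in $\mathcal I$ and in $M^j$, and the splitting in (b), can be found in polynomial time.*

**Matroid exchanges.** Fix an integer $r\ge N$ and add $r$ dummy elements of value and weight zero. A set is independent in $\bar M_i$ if it has size at most $r$ and its non-dummy part is independent in $M_i$. Padding $I\in\mathcal I$ with dummies gives a common base $\bar I$ of $\bar M_1$ and $\bar M_2$.

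The next lemma combines Theorem 2.2(b) with [CKY22, Theorem 3]. We include a proof of the latter.

**Lemma 2.3.** *Let $T\in\mathcal I$, and let $I$ have maximum weight in $\mathcal I$ for some $w\ge0$. In polynomial time, accessing only $T\cup I$, we can find bijections $\mathrm{tail},\mathrm{head}:\bar I\to\bar T$ that fix $\bar I\cap\bar T$ pointwise and satisfy, for every $u\in\bar I$:*

- *$\bar T-\mathrm{tail}(u)+u$ is a base of $\bar M_1$, and $\bar T-\mathrm{head}(u)+u$ is a base of $\bar M_2$;*
- *if $\mathrm{tail}(u)=\mathrm{head}(u)=v$, then $w(u)\ge w(v)$.*

*Proof.* Restrict both matroids to $\bar I\cup\bar T$ and split $w=w_1+w_2$ by Theorem 2.2(b). We construct $\mathrm{tail}$ so that $w_1(u)\ge w_1(\mathrm{tail}(u))$. The construction of $\mathrm{head}$ is symmetric, and adding the two inequalities gives the second property.

Contract $\bar I\cap\bar T$ in $\bar M_1$, leaving disjoint bases $I'$ and $T'$. Order their elements by decreasing $w_1$, breaking ties in favor of $I'$. Since $I'$ has maximum weight, every $v\in T'$ is spanned by earlier elements of $I'$. Join $u\in I'$ to $v\in T'$ if $u$ precedes $v$ and $T'-v+u$ is a base.

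Let $X\subseteq T'$ have neighborhood $Z$, and contract $T'\setminus X$. By considering its fundamental circuit, we see that every $u\in I'\setminus Z$ is now spanned by earlier elements of $X$. Induction along the order shows that $Z$ spans $X\cup I'$. As $X$ is independent, $|Z|\ge|X|$. Hall's theorem gives the bijection. ∎

**Fact 2.4.** *Let $g$ be as in Fact 2.1, with $g\le1$ on $\mathcal I$. Then $G(x)\le3$ for every convex combination $x$ of sets in $\mathcal I$.*

*Proof.* Let $T$ maximize $g$ over $\mathcal I$. Order $T$, and let $\nu(v)$ be the marginal value of $v$ given its predecessors. For $I\in\mathcal I$, apply Lemma 2.3 with $w=0$. Optimality of $T$ gives $g(u\mid T)\le\nu(\mathrm{tail}(u))+\nu(\mathrm{head}(u))$ for all $u\in I$, so $\sum_{u\in I}g(u\mid T)\le2$. Thus $G(x)\le g(T)+\sum_u x_u\,g(u\mid T)\le3$. ∎

### 2.1 The streaming problem

We are given a monotone submodular $f:2^V\to\mathbb R_+$. Let $S^*\in\mathcal I$ attain $\mathrm{OPT}=\max_{I\in\mathcal I}f(I)$. An $\alpha$-approximation returns $S\in\mathcal I$ with $\alpha f(S)\ge\mathrm{OPT}$. Each pass presents $V$ in an arbitrary order. Value and independence oracles may be queried on any set of stored elements, including the arriving one. As in [HTW20], memory is measured in stored elements.

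We ignore elements that are loops in either matroid. Subtracting $f(\emptyset)$, we assume $f(\emptyset)=0$. One greedy pass finds a maximal set in $\mathcal I$, and hence an $r$ with $N\le r\le2N$. One more pass (Theorem 1.1) either shows that $\mathrm{OPT}=0$ or lets us scale $f$ so that
$$1/8\le\mathrm{OPT}\le1 .$$

## 3 Our algorithm

Let
$$\gamma=1+\left(\tfrac12+\tfrac1e\right)^2<1.754 .$$
We first prove the main lemma, which concerns only digraphs. We then derive a rounding procedure, give a streaming subroutine, and combine the two.

### 3.1 Random alternating paths

**Definition 3.1.** A *balanced digraph* has arc weights $\alpha_a\ge0$ such that every node has total in-weight 1 and total out-weight 1. Loops and parallel arcs are allowed. We are also given node costs $c\ge0$ and a monotone submodular function $g$ on the arcs, with $g(\emptyset)=0$.

A simple directed path or cycle $P$, possibly a loop, has *slack* $s(P)=c(P)-g(P)$, where $c(P)$ is the total cost of its nodes. We call $P$ *improving* if $s(P)<0$.

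A *sample* $B$ contains one outgoing arc of every node, chosen independently according to $\alpha$. It is *clean* if it contains no improving path or cycle. We write $B^\circ$ for its set of non-loop arcs.

Let $q_v$ be the weight of the non-loop arcs leaving $v$. This is also the weight of those entering $v$. Let $\lambda=\sum_{a\text{ non-loop}}\alpha_a\,g(a)$.

**Lemma 3.2.** *If no single arc is improving, then*
$$\mathbb E\big[g(B^\circ)\,\mathbb 1\{B\text{ is clean}\}\big]+\frac{\lambda}{e}+\sum_v(1-q_v)\,c(v)\;\le\;\gamma\sum_v c(v).$$

*Proof.* Let $v^+$ be the successor of $v$ in $B$. Call $v$ *cyclic* if it lies on a cycle or loop of $B$. Define the *price*
$$p(v)=\max\big\{0,\ \min_Q s(Q)\big\},$$
where $Q$ ranges over the simple paths in $B$ that start at $v$, including the path with no arcs. Then $p(v)\le c(v)$. Also, $p(v)\le s(a)$ if $v$ picks a non-loop arc $a$.

**Charging along paths.** Consider the random variable
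$$Y=\sum_{v:\,v^+\ne v}c(v)+\sum_{v\text{ not cyclic}}\big(p(v^+)-p(v)\big).$$
It is nonnegative because $p\le c$. We claim that $g(B^\circ)\le Y$ when $B$ is clean.

In a clean sample, every price equals the minimum slack in its definition. Let $v$ be a non-cyclic node with sampled arc $a$, and let $Q$ attain $p(v^+)$. Since $v$ is not reachable from $v^+$, the arc $a$ followed by $Q$ is a simple path. Its slack is at least $p(v)$, so
$$g(a\mid Q)\le c(v)+p(v^+)-p(v).$$
Now build $B^\circ$ by first adding the non-loop cycles, each of which contributes at most the cost of its nodes. Add the other arcs in order of increasing distance to a cycle. When $a$ is added, its path $Q$ is already present, so the claim follows from submodularity.

**The expected prices.** The second sum in $Y$ equals
$$\sum_v p(v)\big(d(v)-\mathbb 1\{v\text{ not cyclic}\}\big),$$
where $d(v)$ counts the non-cyclic nodes that point to $v$.

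Fix $v$, and expose the walk from $v$ until it repeats a node. This determines $p(v)$ and whether $v$ is cyclic. Let $\sigma$ be the total weight of arcs from visited nodes to $v$. A node pointing to $v$ is non-cyclic exactly when it was not visited. The choices of the unvisited nodes are still independent of the walk, so $d(v)$ has conditional expectation $1-\sigma$. The term of $v$ therefore has conditional expectation $p(v)(1-\sigma)$ if $v$ is cyclic, and at most zero otherwise.

With probability $1-q_v$, node $v$ picks a loop, and then $1-\sigma=q_v$. This case contributes at most $q_v(1-q_v)c(v)$.

Suppose instead that $v$ picks a non-loop arc $a$. We show that
$$\mathbb E\big[(1-\sigma)\,\mathbb 1\{v\text{ cyclic}\}\mid a\big]\le 1/e. \tag{1}$$
Consider a moment when the walk reaches a new node $v'$. Let $\beta$ be the weight of arcs into $v$ from nodes not visited before $v'$. We prove, by induction on the number of unvisited nodes, that the expectation in (1) given the walk so far is at most
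$$\varphi(\beta)=\beta-1+e^{-\beta}\ge0 .$$
Let $b\le\beta$ be the weight of arcs from $v'$ to $v$. With probability $b$, the walk returns to $v$ and $1-\sigma=\beta-b$. Otherwise it either stops at another visited node, contributing zero, or reaches a new node. So the expectation is at most
$$b(\beta-b)+(1-b)\,\varphi(\beta-b)=\beta-1+(1-b)e^{b}e^{-\beta}\le\varphi(\beta).$$
Since $\varphi(\beta)\le\varphi(1)=1/e$, this proves (1).

**Summing up.** We have $\sum_{a\text{ non-loop}}\alpha_a\,s(a)=2\sum_v q_vc(v)-\lambda$. Hence
$$\mathbb E[Y]\le\sum_v\big(q_v+q_v(1-q_v)\big)c(v)+\frac1e\Big(2\sum_v q_vc(v)-\lambda\Big).$$
The left-hand side of the lemma is thus at most $\sum_v\big(1+(1+\tfrac2e)q_v-q_v^2\big)c(v)$. The maximum of this quadratic in $q_v$ is $\gamma$. ∎

### 3.2 Rounding

The algorithm works in phases. A phase starts with a set $S\in\mathcal I$, ordered arbitrarily. Following [CK15, CGQ15], let $\nu(v)$ be the marginal $f$-value of $v\in S$ given its predecessors, so that $\nu(S)=f(S)$.

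Let $g=f(\cdot\mid S)$, and let $G$ be its extension. Note that $g\le1$ on $\mathcal I$, and that $G$ does not depend on the coordinates in $S$. Set $J=\varepsilon^{-6}$ and
$$\kappa(x)=(1+2\varepsilon)\sum_{v\in S}\nu(v)\,x_v,\qquad 
\Lambda(x)=G(x)+e^{\varepsilon-1}\,\frac{G(\varepsilon x)}{\varepsilon}+\kappa(x).$$
The quantity $\Lambda(x)$ will be our upper bound on $g(S^*)$.

**Definition 3.3.** A set $I\in\mathcal I$ is *admissible* if it comes with weights $w\ge0$, supported on $S\cup I$, such that

- $I$ has maximum weight in $\mathcal I$,
- $w(v)=(1+2\varepsilon)\nu(v)$ for all $v\in S$,
- $w(L)\le\varepsilon^{-5}G(\varepsilon^5\mathbf 1_L)$ for all $L\subseteq I\setminus S$.

In particular, $S$ is admissible.

**Lemma 3.4.** *Let $x=\sum_{j=0}^J\alpha_j\mathbf 1_{I_j}$ be a convex combination of admissible sets. Without reading the stream, in time $\mathrm{poly}(r,1/\varepsilon,\log(1/\delta))$, we can find $T\in\mathcal I$ with $\Delta:=f(T)-f(S)\ge0$ such that, with probability at least $1-\delta$,*
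$$\Lambda(x)\le\gamma f(S)+O(\varepsilon+\Delta/\varepsilon^7).$$

*Proof.* We maintain $T\in\mathcal I$ and an ordered set $U\supseteq T$, both initially equal to $S$. Elements are only appended to $U$. For $u\in U$, let $\nu(u)$ be its marginal $f$-value given its predecessors. Thus $\nu(U)=f(U)$ and $\nu(T)\le f(T)\le1$. Let $g_U=f(\cdot\mid U)$ and $\zeta=\varepsilon^2/r$.

The *exchange graph* has node set $\bar T$ and costs $c(v)=(1+\varepsilon)\nu(v)+\zeta$, where $\nu=0$ on dummies. For each $j$, apply Lemma 2.3 to $T$ and $I_j$ with its weights. For each $u\in\bar I_j$, add an arc of weight $\alpha_j$ from $\mathrm{tail}(u)$ to $\mathrm{head}(u)$ that *carries* $u$. This digraph is balanced. We evaluate a set of arcs by applying $g_U$ to the elements they carry.

We test all single arcs, and all paths and cycles in $\lceil\frac{J+1}{\varepsilon}\ln\frac{3}{\zeta\delta}\rceil$ independent samples. Each sample has $O(r^2)$ paths and cycles. If one is improving, we update $T$ as below and rebuild the graph. Otherwise we return $T$.

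**Using an improving path.** Let $P$ be an improving path or cycle, with node set $K$. Order its arcs, and give each a weight $\omega$ equal to its marginal $g_U$-value given the earlier arcs. The arcs with $\omega>0$ carry distinct elements of $V\setminus U$. Call this set of elements $A$, and regard $\omega$ as a weight on $A$. Then $\omega(A)=g_U(P)$ and $1\le|A|\le|K|$.

Consider the nonnegative vector
$$\mathbf 1_{\bar T}+\frac{\mathbf 1_A-\mathbf 1_K}{|A|}.$$
The tails of the arcs of $P$ are distinct nodes of $K$. So this vector is dominated by the average of the $\bar M_1$-bases $\bar T-\mathrm{tail}(u)+u$ over $u\in A$. The same holds for heads and $\bar M_2$. After dropping the dummies, the vector lies in both independence polytopes.

With weights $\omega$ on $A$ and $(1+\varepsilon)\nu$ on $T$, the vector outweighs $T$ by more than $\zeta|K|/|A|\ge\zeta$. By Theorem 2.2(a), we can find $T'\in\mathcal I$ inside $T\cup A$ with
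$$\omega(T'\setminus T)\ge(1+\varepsilon)\,\nu(T\setminus T')+\zeta .$$
Append $T'\setminus T$ to $U$ in the order used for $\omega$, and replace $T$ by $T'$. The new elements have $\nu\ge\omega$ by submodularity. So if $f(U)$ grows by $b$, then $\nu(T)$ grows by at least $(\varepsilon b+\zeta)/(1+\varepsilon)$. In particular, there are at most $2/\zeta$ updates.

**The final graph.** At termination no single arc is improving. By a union bound over the iterations, with probability at least $1-\delta$ the final graph satisfies
$$\mathbb P[B\text{ is not clean}]\le\varepsilon/(J+1).$$
Assume this. Let $D=f(U)-f(S)$. Summing over the updates gives $\nu(T)\ge f(S)$ and $D\le2\Delta/\varepsilon$. We also have
$$\nu(T\setminus S)\le D,\qquad \nu(S\setminus T)\le D,\qquad c(\bar T)\le f(S)+\Delta+2\varepsilon,\qquad g\le D+g_U .$$

**Loops have little value.** Fix $j$ and consider the loops that come from $I_j$. Those carrying dummies or elements of $S$ have value zero. Those at nodes outside $S$ have values summing to at most $c(\bar T\setminus S)\le2D+\varepsilon^2$.

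The remaining loops carry a set $L\subseteq I_j\setminus S$ and sit at a set $K\subseteq S\cap T$ of distinct nodes. Using Lemma 2.3, then admissibility, then the fact that no loop is improving, we get
$$(1+2\varepsilon)\nu(K)\le w(L)\le \frac{D}{\varepsilon^{5}}+\sum_{u\in L}g_U(u)\le \frac{D}{\varepsilon^{5}}+(1+\varepsilon)\nu(K)+\varepsilon^2 .$$
Hence $\nu(K)\le D/\varepsilon^6+\varepsilon$. The values of these loops sum to at most $c(K)$. Averaging over $j$,
$$\ell:=\sum_{a\text{ loop}}\alpha_a\,g_U(a)=O(\varepsilon+\Delta/\varepsilon^7).$$

**Bounding $\Lambda(x)$.** The arcs carrying an element $u$ have total weight $x_u$. So the extension of $g_U$ at $x$ equals the extension of the arc function at $\alpha$. Apply Fact 2.1(a) to the loops, and Fact 2.1(c) to the other arcs grouped by their tails. Since $g_U(B)\le\sum_j g_U(I_j)\le J+1$, we obtain
$$G(x)\le D+\ell+\mathbb E[g_U(B^\circ)]\le D+\ell+\varepsilon+\mathbb E\big[g_U(B^\circ)\,\mathbb 1\{B\text{ is clean}\}\big].$$
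Next, $G(\varepsilon x)/\varepsilon\le D/\varepsilon+\ell+\lambda$ and $\lambda\le2c(\bar T)=O(1)$. Therefore
$$e^{\varepsilon-1}G(\varepsilon x)/\varepsilon\le\lambda/e+O(\varepsilon+\Delta/\varepsilon^7).$$
Finally, every arc carrying $v\in S\cap T$ is a loop at $v$, so $x_v\le1-q_v$. This gives
$$\kappa(x)\le\sum_v(1-q_v)\,c(v)+O(\varepsilon+D).$$
Adding the three bounds and applying Lemma 3.2 yields $\Lambda(x)\le\gamma\,c(\bar T)+O(\varepsilon+\Delta/\varepsilon^7)$, as required. ∎

### 3.3 Matroid intersection with decreasing weights

To build $x$, we need a streaming algorithm for weighted matroid intersection in which storing an element may lower the weights of the others. The algorithms for fixed weights cannot be used as black boxes here. We use an add-and-prune scheme in the spirit of the sparsifiers of [BS15, HS24].

Let $H$ be a function on multisets of $V$ with $H(\emptyset)=0$. Assume that the gain $H(u\mid A)$ from one more copy of $u$ lies in $[0,1]$ and is nonincreasing in $A$. Let $\xi=\varepsilon/r$, and assume we can compute a nonnegative estimate of this gain in $[H(u\mid A)-\xi,\,H(u\mid A)]$. Copies of an element are treated as parallel in both matroids.

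**Lemma 3.5.** *In $2\varepsilon^{-3}$ passes we can find a multiset $A$, with a label $w\ge0$ on each copy, such that the following hold. Here $W$ is the maximum total label of a common independent subset of $A$.*

*(a) $w(L)\le H(L)$ for every $L\subseteq A$.*

*(b) $H(A)\le2\varepsilon^{-3}W$ and $|A|\le2r\varepsilon^{-3}W$.*

*(c) $\sum_{u\in S^*}H(u\mid A)\le(1+O(\varepsilon))W+O(\varepsilon)$.*

*The algorithm stores only $A$ and runs in polynomial time.*

*Proof.* Let $m=1/\varepsilon$ and $k=1/\varepsilon^2$. For a set $X$ of labeled copies, let $\rho_{i,j}(X)$ be the maximum total label of a subset of $X$ that is independent in $M_i^j$. This is a weighted rank function, so it is monotone and submodular. Define
$$\Gamma(X)=\frac1m\sum_{i=1}^2\sum_{j=k+1}^{k+m}\rho_{i,j}(X)-w(X),\qquad 
\Pi(X)=\frac1m\sum_{i=1}^2\big(\rho_{i,k+m}(X)-\rho_{i,k}(X)\big).$$
The function $\Gamma$ is submodular.

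Start with $X=A=\emptyset$. When $u$ arrives, create a copy $u'$ labeled with the estimate of $H(u\mid A)$. If
$$\Gamma(u'\mid X)\ge\varepsilon w(u')+\xi,$$
add $u'$ to both $X$ and $A$, and try another copy of $u$. Otherwise reject $u'$ and move on.

After each pass, *prune* $X$: while some $u\in X$ has $\Gamma(u\mid X-u)\le0$, delete it from $X$, but not from $A$. Note that $\Gamma(X)$ never decreases. Part (a) holds because each label is at most the gain of its copy given all earlier copies.

**Pruned sets are light.** We claim that a pruned $X$ is independent in $M_1^{k+m}$. Otherwise, let $C\subseteq X$ be a circuit of this matroid, and let $u$ be its lightest element. By Theorem 2.2(c), $|C|>(k+m)\,\mathrm{rank}_{M_1}(C)$, so $C-u$ consists of $k+m$ disjoint $M_1$-bases of $C$. Thus $C-u$ spans $u$ in $M_1^j$ for every $j\le k+m$, and $\rho_{1,j}(u\mid X-u)=0$. As $\rho_{2,j}(u\mid X-u)\le w(u)$, the copy $u$ would have been deleted.

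The same holds for $M_2$. Theorem 2.2(a), applied to $\mathbf 1_X/(k+m)$, now gives
$$\Gamma(X)\le w(X)\le(k+m)W. \tag{2}$$
Pruning could be performed at any moment, and $W\le r$ by (a). So $\Gamma$ is always at most $(k+m)r$, and only polynomially many copies are accepted. Summing their gains,
$$\varepsilon w(A)+\xi|A|\le(k+m)W\le2\varepsilon^{-2}W.$$
Together with $H(A)\le w(A)+\xi|A|$, this proves (b).

**Pruned sets have small $\Pi$.** Fix $i$ and $j$, and abbreviate $\rho_j=\rho_{i,j}(X)$. Let $X_1,\dots,X_{j+1}\subseteq X$ be disjoint $M_i$-independent sets of total label $\rho_{j+1}$. By submodularity, for each $l$,
$$\sum_{u\in X_l}\rho_{i,j}(u\mid X-u)\le\rho_j-\rho_{i,j}(X\setminus X_l)\le\rho_j-\rho_{j+1}+w(X_l).$$
Every other copy contributes at most its label. Hence
$$\sum_{u\in X}\rho_{i,j}(u\mid X-u)\le w(X)-(j+1)(\rho_{j+1}-\rho_j).$$
For pruned $X$ we have $\sum_{u\in X}\Gamma(u\mid X-u)\ge0$. Summing over $i$ and $j$ therefore gives
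$$\frac km\sum_{i=1}^2\big(\rho_{i,k+m+1}(X)-\rho_{i,k+1}(X)\big)\le w(X).$$
Also $\rho_{i,k+1}(X)-\rho_{i,k}(X)\le w(X)/k$, by dropping the lightest of $k+1$ independent sets. With (2), we conclude that
$$\Pi(X)\le(1+2/m)\,w(X)/k\le(1+O(\varepsilon))W. \tag{3}$$

**A pass with few additions.** Since $w(A)\le2\varepsilon^{-3}W$, some pass accepts copies of total label at most $W$. Let $X$ be the pruned set at its start, and $Y$ the set at its end, before pruning. Then $\Pi(Y)\le\Pi(X)+2\varepsilon W$.

Let $Z$ consist of the copies of elements of $S^*$ rejected in this pass, one per element. Since $Z$ is independent in both matroids,
$$\sum_{u\in Z}\rho_{i,j}(u\mid Y)\ge\rho_{i,j}(Y\cup Z)-\rho_{i,j}(Y)\ge w(Z)+\rho_{i,j-1}(Y)-\rho_{i,j}(Y).$$
Sum over $i$ and $j$, and use the rejection rule together with the submodularity of $\Gamma$:
$$w(Z)-\Pi(Y)\le\sum_{u\in Z}\Gamma(u\mid Y)\le\varepsilon w(Z)+r\xi .$$
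Finally, $\sum_{u\in S^*}H(u\mid A)\le w(Z)+r\xi$. Now (c) follows from (3). ∎

### 3.4 The main theorem

**Theorem 3.6.** *There is a randomized algorithm that makes $O(\varepsilon^{-17})$ passes, stores $O(N/\varepsilon^8)$ elements, runs in time $\mathrm{poly}(n,1/\varepsilon)$, and returns $S\in\mathcal I$ such that, with probability at least $1-1/n$,*
$$\mathrm{OPT}\le\left(2+\left(\tfrac12+\tfrac1e\right)^2+\varepsilon\right)f(S).$$

*Proof.* We start from $S=\emptyset$ and run $\varepsilon^{-8}$ phases; see Algorithm 1. Consider one phase, with the notation of Section 3.2.

**The potential.** Let $\mu$ be the probability measure on $[\varepsilon,1]$ that has density $e^{t-1}$ and an additional atom of mass $e^{\varepsilon-1}$ at $\varepsilon$. Define
$$\Phi(y)=\int\frac{G(ty)}{t}\,d\mu(t),\qquad\text{so that}\qquad\nabla\Phi(y)=\int\nabla G(ty)\,d\mu(t).$$
The function $\psi(t)=G(ty)$ is concave and $\psi(0)=0$. Hence $\Phi(y)\le G(\varepsilon y)/\varepsilon$, and
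$$\langle y,\nabla\Phi(y)\rangle+\int G(ty)\,d\mu=\int(\psi'+\psi)\,d\mu=\psi(1)+e^{\varepsilon-1}\psi'(\varepsilon)\le G(y)+e^{\varepsilon-1}\frac{G(\varepsilon y)}{\varepsilon}. \tag{4}$$

**The steps of a phase.** Let $\eta=\varepsilon^4$ and $x^0=\mathbf 1_S$. In step $j=1,\dots,J$, put $z=(1-\eta)x^{j-1}$ and apply Lemma 3.5 to
$$H(A)=\frac{\Phi(z+\eta\mathbf 1_A)-\Phi(z)}{\eta}.$$
Writing $z_A=z+\eta\mathbf 1_A$, we have
$$H(u\mid A)=\int\frac{1-e^{-t\eta}}{t\eta}\;\mathbb E\big[g(u\mid R(tz_A))\big]\,d\mu(t). \tag{5}$$
This is nonincreasing in $A$. It is the mean of a $[0,1]$-valued random variable that can be sampled using $u$ and the stored elements. By Hoeffding's inequality, polynomially many samples estimate it within $\xi/2$ with high probability. We subtract $\xi/2$ and truncate at zero to get the required estimate.

Give each $v\in S$ the weight $(1+2\varepsilon)\nu(v)$. Give each other element the largest label of its copies in $A$, or zero if it has none. No copy of an element of $S$ is accepted, since its gain is zero. Let $I_j\in\mathcal I$ be a maximum-weight set of stored elements, and set
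$$x^j=z+\eta\mathbf 1_{I_j}.$$
For $L\subseteq I_j\setminus S$, Lemma 3.5(a) gives
$$w(L)\le H(L)\le\Phi(\eta\mathbf 1_L)/\eta\le\varepsilon^{-5}G(\varepsilon^5\mathbf 1_L). \tag{6}$$
So $I_j$ is admissible once we reset the weights outside $S\cup I_j$ to zero. We keep $I_j$ and its weights, and discard the rest of $A$.

At the end of the phase we apply Lemma 3.4 to each of $x^0,\dots,x^{J-1}$. The best result is the next $S$.

**Some iterate bounds the optimum.** Let $\Psi=\Phi+\kappa$. By Fact 2.4, $0\le\Psi(x^j)\le3/\varepsilon+2$ for all $j$. So some step $j$ increases $\Psi$ by at most $(3/\varepsilon+2)/J=O(\varepsilon\eta)$. Fix this step, with its $z$, $A$ and $W$, and write $x=x^{j-1}$.

The choice of $I_j$ gives $W\le H(I_j)+\kappa(\mathbf 1_{I_j})$. Concavity gives $\Phi(x)-\Phi(z)\le\frac{\eta}{1-\eta}\langle z,\nabla\Phi(z)\rangle$. Therefore
$$W-\frac{\langle z,\nabla\Phi(z)\rangle}{1-\eta}-\kappa(x)\le\frac{\Psi(x^j)-\Psi(x)}{\eta}\le O(\varepsilon). \tag{7}$$

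Apply Fact 2.1(b) at $tz_A$ and integrate:
$$g(S^*)\le\int G(tz_A)\,d\mu+\sum_{u\in S^*}\partial_u\Phi(z_A).$$
Since $t\le1$, Lemma 3.5(b) gives
$$\int\big(G(tz_A)-G(tz)\big)\,d\mu\le\Phi(z_A)-\Phi(z)=\eta H(A)\le2\varepsilon W.$$
By (5), $\partial_u\Phi(z_A)\le e^{\eta}H(u\mid A)$. Lemma 3.5(c) then yields
$$g(S^*)\le\int G(tz)\,d\mu+(1+O(\varepsilon))W+O(\varepsilon).$$
Substitute (7), and use (4) together with $z\le x$. We get $g(S^*)\le(1+O(\varepsilon))\Lambda(x)+O(\varepsilon)$. As $g(S^*)\le1$, this implies
$$\mathrm{OPT}-f(S)\le g(S^*)\le\Lambda(x)+O(\varepsilon). \tag{8}$$

**Objective value.** Across the phases, $f(S)$ never decreases and never exceeds 1. So some phase increases it by at most $\varepsilon^8$. In that phase, every call to Lemma 3.4 has $\Delta\le\varepsilon^8$. Combining the lemma with (8),
$$\mathrm{OPT}\le(1+\gamma)f(S)+O(\varepsilon).$$
The final solution is at least as good. Since $\mathrm{OPT}\ge1/8$, its approximation factor is $1+\gamma+O(\varepsilon)$. Rescaling $\varepsilon$ by a constant gives the stated factor.

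**Resources.** There are $\varepsilon^{-8}$ phases, each with $\varepsilon^{-6}$ steps of $2\varepsilon^{-3}$ passes. A phase keeps $O(r/\varepsilon^6)$ elements in the sets $I_j$. As in (6), $W\le\varepsilon^{-5}\max_{I\in\mathcal I}g(I)\le\varepsilon^{-5}$, so $|A|=O(r/\varepsilon^8)$.

There are polynomially many estimates and calls to Lemma 3.4, so we can make their total failure probability at most $1/n$. If a failure would cause the resource bounds to be exceeded, we stop and return the current $S$. ∎

**Algorithm 1**

1. Compute $r$ and scale $f$ as in Section 2.1. Set $S\leftarrow\emptyset$.
2. Repeat $\varepsilon^{-8}$ times:
   - Define $\nu$, $G$ and $\Phi$ from $S$, and set $x^0\leftarrow\mathbf 1_S$.
   - For $j=1,\dots,J$: run Lemma 3.5 at $(1-\eta)x^{j-1}$, compute $I_j$, and set $x^j\leftarrow(1-\eta)x^{j-1}+\eta\mathbf 1_{I_j}$.
   - Round each of $x^0,\dots,x^{J-1}$ by Lemma 3.4, and let $S$ be the best result.
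3. Return $S$.

## 4 Conclusion, limitations, and future work

We showed that constantly many passes and memory linear in the solution size suffice to beat the factor 3 for monotone submodular maximization under two matroid constraints.

We do not reach the offline factor $2+\varepsilon$. The best constant-pass factor lies between $e/(e-1)$ and $2.754$, and determining it remains open. We have not optimized the powers of $1/\varepsilon$, and the algorithm is not practical as stated.

The argument uses the two matroids to give every exchange a direction. It therefore does not cover matchings in non-bipartite graphs, where $3+\varepsilon$ remains the best multi-pass factor we know. It also does not cover non-monotone objectives.
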